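\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dy}{{\rm D}}
\newcommand{\ca}{{\cal A}}
\newcommand{\ty}{{\sf t}}
\newcommand{\si}{\sigma}
\newcommand{\thq}{\theta}
\newcommand{\Th}{\Theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\we}{\wedge}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\sk}{\bigskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
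\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \sc Weighted Affine Vogan Diagrams\\[2mm]
and Commuting Automorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sk

\noindent {\bf Abstract: }
A symmetry of an affine Dynkin diagram, with a root of unity attached
to each of its orbits, describes an automorphism of a complex simple
Lie algebra. We give explicit formulas for the Kac coordinates of this
automorphism. They extend a theorem of Chuah from involutions to all
finite orders, and from extended Dynkin diagrams to all affine Dynkin
diagrams. The formulas are part of a duality which converts the diagram
of a commuting pair $(\thq,\si)$ into the diagram of $(\si,\thq)$.
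As an application, we read off the invariant subalgebras of finite
order automorphisms of real forms.

\section{Introduction}

Throughout, $L$ is a complex simple Lie algebra, $\dy$ is its Dynkin
diagram, and $e(t)=\exp(2\pi\ii\,t)$. Let $\dy^r$, $r\in\{1,2,3\}$, be an
affine Dynkin diagram of $L$, with vertex set $I$ and marks $m_i$.
Kac's theory \cite[Ch.8]{kac} provides generators $\{E_i\}_{i\in I}$
of $L$. Each point $x$ of
\[ \ca=\Big\{x\in\bq^I \;;\; r\sum_I m_ix_i=1\Big\} \]
defines an automorphism $\thq_x$ by $\thq_xE_i=e(x_i)E_i$, and we call
$x$ its {\it Kac coordinates}. Every automorphism of finite order is
conjugate to some $\thq_x$ with $x\geq0$, and this $x$ is unique up to
diagram symmetries.

An automorphism $\si$ which commutes with $\thq_x$ can be arranged to
permute the lines $\bc E_i$, but in general not to preserve each of them.
Its own Kac coordinates are then hidden. Chuah \cite[Thm.1.1]{c22} finds
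them when $r=1$ and $\si$ is an involution. He records $\si$ by an affine
Vogan diagram, and identifies it in sixteen cases, mainly by computing
the dimension of its invariant subalgebra $L^\si$.
In this article we solve the problem for every $r$ and every order.

A {\it weighted affine Vogan diagram} on $\dy^r$ is a pair $(d,c)$, where
$d$ is any symmetry of $\dy^r$ and $c$ assigns a root of unity $c_O$ to each
$d$-orbit $O\subset I$. It represents $\si$ if, for a suitable choice of
the generators,
\begin{equation}
\si(\bc E_i)=\bc E_{di} \;,\quad \si^{|O|}E_i=c_OE_i
\quad \mbox{for all $O$ and all } i\in O .
\label{rep}
\end{equation}
The diagrams of \cite{c22} are those with $d^2=1$, with weight $-1$ on
the circled vertices and weight $1$ on all other orbits.

Let $\ca^d$ be the set of $d$-invariant points of $\ca$. We write $m_O$ and
$x_O$ for the common values of $m_i$ and of $x_i$ on $O$, where
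$x\in\ca^d$. The {\it type} of $(d,c)$ is
\[ \ty=(\dy^r,d,\ka) \;,\quad \ka=\prod_O c_O^{m_O}. \]
If $d$ is a reflection of $A_{2n}^{(1)}$, we call $\ty$ {\it admissible}
when $\ka=-1$. In all other cases we call it admissible when $\ka^r=1$.

Up to diagram symmetries, the admissible types fall into the three classes
below (Proposition \ref{types}). For each of them we define a
{\it dual type} $\ty'=(\dy^{r'},d',\ka')$, and a map $\Phi_\ty$ which sends
each point $s\in\ca^{d'}$ on $\dy^{r'}$ to weights $c=\Phi_\ty(s)$ of type
$\ty$. The extra vertex of an affine diagram is called $0$. The other
vertices of $\dy^q$ are the orbits of a symmetry $\Th$ of $\dy$ of order $q$.

\sk

\noindent \underline{Class I.}
In (a) and (b), the weight of the vertex $0$ is determined by $\ka$.

\noindent (a) Here $r=1$, and $d$ fixes $0$ and acts on $\dy$ as a symmetry
$\Th$ of order $q>1$. The dual type is $(\dy^q,1,1)$, and
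$c_O=e(|O|s_O)$ for $O\neq\{0\}$.

\noindent (b) Here $r>1$, $d=1$ and $\ka=1$. The dual type is the type in
(a) with $q=r$, and $c_O=e(s_i)$ for each vertex $O\neq 0$ of $\dy^r$
and $i\in O$.

\noindent (c) Here $d=1$ and $\ka=e(\pm1/r)$, the lower sign being used only
for $r=3$. The type is its own dual, and $c_i=e(\pm s_i)$.

\sk

\noindent \underline{Class II.}
Here $r=1$, and $d\neq1$ is induced by an element of the Weyl group.
The dual type is $(\dy^1,d^{-1},1)$, and
\begin{equation}
c_O=\eta_O\,e(|O|s_O).
\label{inner}
\end{equation}
We have $\eta_O=-1$ if $O$ is the short vertex of $B_n^{(1)}$, the middle
vertex of $C_n^{(1)}$ with $n$ even, or the middle pair of $D_n^{(1)}$ with
$n$ odd and $d$ of order 4. Otherwise $\eta_O=1$.

\sk

\noindent \underline{Class III.}
These are the nine families of Table 1, where $\ell\geq2$ in rows 4--6 and
$\ell\geq1$ elsewhere. In row 1, $d$ is a reflection without fixed vertex.
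In rows 4 and 7, $d$ interchanges the two forks and has order 2 and 4
respectively. In the other rows it is the only nontrivial symmetry.
Number the orbits $O_0,\dots,O_\ell$ along the diagram. We start with an
adjacent pair in row 1, with the fork in rows 2 and 3, and with the
endpoints in the other rows; in row 4 the endpoints form $O_0$ and $O_1$.
For $a,b\in\bq^\ell$, a row defines a point $x(a)\in\ca^d$ and weights
$c(b)$. Their values on $O_0$ and $O_\ell$ are in the table, and their values
on $O_j$ for $0<j<\ell$ are
\begin{equation}
x_j=a_{j+1}-a_j \;,\quad c_j=e\big(|O_j|(b_{j+1}-b_j)\big).
\label{chain}
\end{equation}
The map $a\mapsto x(a)$ is a bijection onto $\ca^d$. To define $\Phi_\ty(s)$,
write $s=x(b)$ in the dual row, and take $c(b)$ in the row of $\ty$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|r|c|c|c|c|c|} \hline
row & $\dy^r$ & $\ka$ & $x_0$ & $x_\ell$ & $c_0$ & $c_\ell$ & dual \\ \hline
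1 & $A^{(1)}_{2\ell+1}$ & $1$ & $a_1$ & $\frac12-a_\ell$
  & $e(2b_1)$ & $e(-2b_\ell)$ & 2\\
2 & $A^{(2)}_{2\ell+1}$ & $1$ & $a_1$ & $\frac12-2a_\ell$
  & $e(2b_1)$ & $e(-2b_\ell)$ & 1\\
3 & $A^{(2)}_{2\ell+1}$ & $-1$ & $a_1$ & $\frac12-2a_\ell$
  & $e(2b_1)$ & $-e(-2b_\ell)$ & 3\\ \hline
4 & $D^{(1)}_{2\ell+1}$ & $1$ & $a_1+a_2$ & $\frac14-a_\ell$
  & $e(2b_1+2b_2)$ & $e(-2b_\ell)$ & 5\\
5 & $D^{(2)}_{2\ell+1}$ & $1$ & $a_1$ & $\frac12-2a_\ell$
  & $-e(2b_1)$ & $-e(-2b_\ell)$ & 4\\
6 & $D^{(2)}_{2\ell+1}$ & $-1$ & $a_1$ & $\frac12-2a_\ell$
  & $e(2b_1)$ & $-e(-2b_\ell)$ & 6\\ \hline
7 & $D^{(1)}_{2\ell+2}$ & $1$ & $a_1$ & $\frac12-2a_\ell$
  & $e(4b_1)$ & $-e(-2b_\ell)$ & 8\\
8 & $D^{(2)}_{2\ell+2}$ & $1$ & $a_1$ & $\frac14-a_\ell$
  & $e(2b_1)$ & $e(-2b_\ell)$ & 7\\
9 & $D^{(2)}_{2\ell+2}$ & $-1$ & $a_1$ & $\frac14-a_\ell$
  & $-e(2b_1)$ & $e(-2b_\ell)$ & 9\\ \hline
\end{tabular}
\caption{The types of Class III.}
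\end{table}

\begin{theorem}
Let $(d,c)$ be a weighted affine Vogan diagram of type $\ty$.

\noindent {\rm (a)} It represents an automorphism $\si$ of $L$ if and only if
$\ty$ is admissible. In that case $\si$ is unique up to conjugation.

\noindent {\rm (b)} If $\ty$ is admissible, then the equation $c=\Phi_\ty(s)$
has a solution $s\in\ca^{d'}$. For every solution, $\si$ is conjugate to the
automorphism with Kac coordinates $s$ on $\dy^{r'}$.
\label{thm1}
\end{theorem}

A solution $s$ may have negative entries, and the moves (\ref{move}) remove
them in finitely many steps. So Theorem \ref{thm1} determines $L^\si$, and
decides when two diagrams represent conjugate automorphisms. It also shows
that the automorphisms of type $\ty$ are exactly those which have
$d'$-invariant Kac coordinates on $\dy^{r'}$.

We deduce Theorem \ref{thm1} from a stronger statement, which keeps track of
both automorphisms. A {\it double diagram} is a triple $(x,d,c)$ with
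$x\in\ca^d$. It represents $(\thq,\si)$ if one choice of generators
satisfies both $\thq E_i=e(x_i)E_i$ and (\ref{rep}).

\begin{theorem}
Let $\ty$ be admissible, let $x\in\ca^d$ on $\dy^r$, and let $s\in\ca^{d'}$
on $\dy^{r'}$. Then
\[ (x,d,\Phi_\ty(s)) \mbox{ represents } (\thq,\si)
\;\Longleftrightarrow\;
(s,d',\Phi_{\ty'}(x)) \mbox{ represents } (\si,\thq). \]
\label{thm2}
\end{theorem}

The next theorem says that this duality covers all commuting pairs.
Its proof follows standard lines, and for involutions it is the
classification of Chuah and Huang \cite{ch}.

\begin{theorem}
Every commuting pair of finite order automorphisms of $L$ is represented by
a double diagram with $x\geq0$. Two admissible double diagrams with $x\geq0$
represent simultaneously conjugate pairs if and only if they are related by
diagram symmetries and by moves $F_O$ of {\rm (\ref{move})} with $x_O=0$.
\label{thm3}
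\end{theorem}

In \cite[Thms.1.2,1.3]{c22}, affine Vogan diagrams are used to match certain
symmetric pairs with their diagrams, and to detect split centers.
The dual diagram does both in general.

\begin{corollary}
Let $\fg$ be a real form of $L$, let $\si$ be a finite order automorphism of
$\fg$, and let $\thq$ be a Cartan involution commuting with $\si$. Starting
from a double diagram of $(\thq,\si)$, apply Theorem \ref{thm2} and the moves
{\rm (\ref{move})} to obtain $(s,d',c')$ with $s\geq0$.

\noindent {\rm (a)} The vertices with $s_j=0$ form a Vogan diagram of
$[\fg^\si,\fg^\si]$. Its involution is $d'$, and its noncompact imaginary
simple roots are the fixed vertices with $c'_j=-1$.

\noindent {\rm (b)} Suppose that the vertices with $s_j>0$ form $u$ orbits of
$d'$, of which $v$ have two elements. Then the compact and split parts of
the center of $\fg^\si$ have dimensions $u-1$ and $v$.
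\label{real}
\end{corollary}

We comment on earlier work besides \cite{c22}. Class I is a restatement of
Kac's theory, and the new content lies in Classes II and III.
Affine diagrams carrying extra data appear in \cite{ch} for two involutions,
and in \cite{c12} for finite order automorphisms of real forms.
The moduli spaces of commuting pairs of inner automorphisms are described by
Schweigert \cite{sch} and by Borel, Friedman and Morgan \cite{bfm}. We borrow
from \cite{bfm} the reduction to a Levi subgroup of type $A$ in Section 3;
what we add there is the computation of the weights, and in particular of
the signs $\eta_O$. Adams, He and Nie \cite{ahn} give an algorithm for the
conjugacy class of a lift of a twisted Weyl group element. It is not
expressed in terms of the weights $c$, and does not follow a second
commuting automorphism. Allison, Berman and Pianzola \cite{abp} classify the
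loop algebras of pairs $(\dy^r,d)$, and find isomorphisms between twisted and
untwisted ones. These are related to our pairing $\ty\leftrightarrow\ty'$,
but the isomorphism class of such an algebra does not depend on $x$ or $c$.

Section 2 collects the facts on Kac coordinates and sets up the diagrams.
Section 3 treats Class II. Section 4 treats Classes I and III, and proves
Theorems \ref{thm1} and \ref{thm2}. Section 5 introduces the moves and
proves Theorem \ref{thm3}. Section 6 proves Corollary \ref{real} and gives
examples.

\section{Weighted Affine Vogan Diagrams}

In this section, we recall Kac's theorem, show that a double diagram
determines its pair of automorphisms, and list the admissible types.

Fix a Cartan subalgebra $H$ and simple root vectors of $L$. A symmetry $\Th$
of $\dy$ of order $r$ lifts to an automorphism $\Th$ which permutes these
vectors. Let $H_0=H^\Th$. For $i\neq0$, let $E_i$ be the sum of the simple root
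vectors in the corresponding $\Th$-orbit. Let $E_0$ be a lowest weight vector
for $L^\Th$ in the $e(1/r)$-eigenspace of $\Th$. The weights $\al_i\in H_0^*$
of the $E_i$ satisfy $\sum m_i\al_i=0$ with $m_0=1$, and
$\{\al_i\}_{i\neq0}$ is a basis of $H_0^*$.

\begin{definition}
A {\it frame} on $\dy^r$ is the image of $\{E_i\}_{i\in I}$ under an
automorphism of $L$, each vector being taken up to a nonzero scalar.
\end{definition}

The ``choices of generators'' in the introduction are the frames. We carry
$H_0$, $\al_i$ and $\thq_x$ along with the frame. For $h\in H$, we write
$e(h)=\exp(2\pi\ii\,\ad\,h)$.

\begin{theorem}
{\rm \cite[Ch.8]{kac}\cite[X-5]{he}}

\noindent {\rm (a)} The $E_i$ generate $L$. For $x\in\ca$ we have
$\thq_x=\Th\,e(h)$, where $h\in H_0$ and $\al_i(h)=x_i$ for $i\neq0$.

\noindent {\rm (b)} Fix $x\in\ca$. For $0\neq\be\in H_0^*$ and $t\in\bq$, let
$L(\be,t)$ consist of the vectors of weight $\be$ on which $\thq_x=e(t)$.
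The pairs $(\be,t)$ with $L(\be,t)\neq0$ are the real roots of the affine
root system of $\dy^r$, with simple roots $(\al_i,x_i)$. For these pairs
$\dim L(\be,t)=1$. If $(\be,t)=\sum n_i(\al_i,x_i)$ is positive, then
$L(\be,t)$ is spanned by an iterated bracket in which $E_i$ occurs $n_i$ times.

\noindent {\rm (c)} Every finite order automorphism is conjugate to some
$\thq_x$ with $x\geq0$, and $r$ is its order modulo inner automorphisms.
Two such $\thq_x$ are conjugate if and only if their coordinates differ by a
symmetry of $\dy^r$. For $x\geq0$, $L^{\thq_x}$ is reductive, with Cartan
subalgebra $H_0$ and simple system $\{\al_i \;;\; x_i=0\}$.

\noindent {\rm (d)} If $\tau$ is an outer involution, then simple root vectors
of $L^\tau$ and a lowest weight vector of its $(-1)$-eigenspace form a frame
on $\dy^2$.
\label{kac}
\end{theorem}

We say that a frame, together with a point $x\geq0$ of $\ca$, is
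{\it adapted} to $\thq$ if $\thq=\thq_x$ in that frame.

\begin{lemma}
Let $\thq$ have finite order. Every choice of a Cartan subalgebra of
$L^\thq$ and a simple system comes from an adapted frame. The choice
determines the lines $\bc E_i$ and the numbers $x_i$, up to relabelling by a
symmetry of $\dy^r$. Moreover, relabelling any frame by a symmetry gives a
frame.
\label{adapt}
\end{lemma}
\begin{proof}
Existence follows from Theorem \ref{kac}(c), because all choices are
conjugate under $\exp(\ad\,L^\thq)$. In an adapted frame, a real root
$(\be,t)$ is positive exactly when $t>0$, or $t=0$ and $\be$ is a positive
root of $L^\thq$. So the choice determines the positive real roots, hence the
simple ones, their root spaces and their Cartan integers.

For the last statement, take $x>0$ with distinct entries, and let $x'$ be its
image under a symmetry. Some automorphism conjugates $\thq_x$ to $\thq_{x'}$.
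Both have invariant subalgebra $H_0$, so by what we just proved it permutes
the lines $\bc E_i$. By comparing eigenvalues, it does so by the given
symmetry.
\end{proof}

\begin{lemma}
Suppose that $\si$ and $\tilde\si$ satisfy {\rm (\ref{rep})} in the same frame,
with diagrams $(d,c)$ and $(d,\tilde c)$.

\noindent {\rm (a)} Their invariants satisfy $\ka^r=\tilde\ka^r$.

\noindent {\rm (b)} If $c=\tilde c$, they are conjugate by an element of
$e(H_0)$. Hence a double diagram represents at most one pair, up to
simultaneous conjugation.
\label{uniq}
\end{lemma}
\begin{proof}
We have $\si^{-1}\tilde\si E_i=t_iE_i$ for some scalars $t_i$, and
$\tilde c_O=c_O\prod_{i\in O}t_i$. The root
$(\al_1,x_1+1)=(\al_1,x_1)+r\sum m_i(\al_i,x_i)$ has root space $\bc E_1$.
So Theorem \ref{kac}(b) gives $\prod t_i^{rm_i}=1$, which proves (a).

If $c=\tilde c$, the product of the $t_i$ over each orbit is 1, so
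$t_i=u_{di}/u_i$ for some $u_i\in\bc^\times$. After multiplying all $u_i$ by a
constant, we have $\prod u_i^{m_i}=1$. Then some $u\in e(H_0)$ satisfies
$uE_i=u_iE_i$. It conjugates $\si$ to $\tilde\si$ and commutes with every
$\thq_x$.
\end{proof}

\begin{proposition}
Every commuting pair $(\thq,\si)$ of finite order automorphisms is
represented by a double diagram with $x\geq0$.
\label{exist}
\end{proposition}
\begin{proof}
By \cite[Thm.7.5]{st}, $\si$ stabilizes a Cartan subalgebra and a simple
system of $L^\thq$. It carries the corresponding adapted frame to an adapted
frame with the same data. By Lemma \ref{adapt}, it permutes the lines
$\bc E_i$ by a symmetry which preserves $x$.
\end{proof}

\begin{proposition}
Up to diagram symmetries, every admissible type is in Class I, II or III.
\label{types}
\end{proposition}
\begin{proof}
If $d=1$, we are in I(b) or I(c). Let $d\neq1$. If $r>1$, the diagram must be
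$A^{(2)}_{2\ell+1}$ or $D_n^{(2)}$, and $\ka=\pm1$. This gives the twisted rows
of Table 1.

Let $r=1$, and let $\Omega$ be the group of symmetries induced by the Weyl
group \cite[Plates I--IX]{bou}. It is simply transitive on the vertices of
mark 1. If $d$ fixes such a vertex, we are in I(a), and if $d\in\Omega$, we
are in II. Otherwise $L$ is of type $A$ or $D$, because every symmetry of
$E_6^{(1)}$ outside $\Omega$ fixes an endpoint. For $A_n^{(1)}$, $\Omega$
consists of the rotations, and we obtain row 1. For $D_n^{(1)}$ with $n>4$, a
symmetry which preserves both forks either fixes an endpoint or lies in
$\Omega$. Those which interchange the forks form one conjugacy class of
order 2 and one of order 4. The first lies in $\Omega$ exactly when $n$ is
even, and the second exactly when $n$ is odd. We obtain rows 4 and 7.
For $D_4^{(1)}$ only the 4-cycles remain, and they give row 7.
\end{proof}

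\section{Inner Automorphisms}

In this section, we prove the duality for Class II. We use the following
result on pairs of rank zero from \cite[\S4]{bfm}, and include a proof.

\begin{lemma}
Let $K$ be a simply connected complex semisimple group. Let $X,Y\in K$ have
finite order, and suppose that $z=YXY^{-1}X^{-1}$ is central. Suppose also
that no nonzero vector of the Lie algebra of $K$ is fixed by both $X$ and $Y$.
Then $K=\prod SL(n_j,\bc)$. In the $j$-th factor, $z$ has order $n_j$, and
$X^{n_j}=Y^{n_j}$ is a scalar. Every pair in $K$ with commutator $z$ is
conjugate to $(X,Y)$.
\label{rankzero}
\end{lemma}
\begin{proof}
We may assume that $K$ is simple. By Proposition \ref{exist},
$(\Ad X,\Ad Y)$ has a double diagram $(x,d,c)$ on $\dy^1$. The dimension of
the fixed space of $Y$ on the Cartan subalgebra is one less than the number
of $d$-orbits. So $d$ is transitive, $K=SL(n,\bc)$, and all $x_i=1/n$.
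Thus $X$ has $n$ distinct eigenvalues on $\bc^n$, and $Y$ permutes the
eigenlines cyclically. Since $Y$ moves the eigenvalue $\lambda$ to
$z^{-1}\lambda$, the scalar $z$ has order $n$.

Let $(X',Y')$ be any pair with commutator $z$, and let $v$ be an eigenvector
of $X'$. Then $v,Y'v,\dots,Y'^{n-1}v$ is a basis of eigenvectors with distinct
eigenvalues. So $X'^n$ and $Y'^n$ are scalars, and both equal $(-1)^{n-1}$
because the determinants are 1. In particular the spectrum of $X'$ does not
depend on the pair. Once we prescribe the eigenvalue of $v$, the matrices of
$X'$ and $Y'$ in this basis are prescribed.
\end{proof}

Let $\ty$ be in Class II, and let $k$ be the order of $d$. Let $G$ be the
simply connected group of $L$, with maximal torus $T=\exp H$. Choose
$Y\in N_G(T)$ which induces $d$. Let $\fs\subset H$ be its fixed space, and
let $M$ be the centralizer of $\fs$ in $G$. Then $M$ is a Levi subgroup
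containing $Y$, so the center of its Lie algebra $\fm$ is $\fs$. Its derived
group $K$ is simply connected, and $\fm=\fk\oplus\fs$. Since $M=K\exp\fs$, we
may take $Y\in K$. Then $Y^k$ is a $Y$-fixed point of the torus $T\cap K$, and
there are finitely many of these. So $Y$ has finite order.

For $x\in\ca$, let $h_x\in H$ satisfy $\thq_x=e(h_x)$ as in Theorem
\ref{kac}(a). Then $\{h_x \;;\; x\in\ca^d\}$ is a coset of the rational points
of $\fs$. Hence there is a unique $x^*\in\ca^d$ with $h_{x^*}\in\fk$. Put
\[ X=\exp(2\pi\ii\,h_{x^*})\in K \;,\quad \thq_*=\Ad X=\thq_{x^*} \;,\quad
\si_*=\Ad Y. \]
As $x^*$ is $d$-invariant, $\thq_*$ and $\si_*$ commute, so the commutator $z$
of $X$ and $Y$ is central. All $\thq_x$ with $x\in\ca^d$ agree on $\fm$.
Taking $x$ constant, we get $\fm^{\thq_*}=H$. So the common fixed space of
$X$ and $Y$ in $\fk$ is $\fk\cap\fs=0$, and Lemma \ref{rankzero} applies.
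It follows that
\begin{equation}
(X^pY^q,X^{p'}Y^{q'}) \mbox{ is $K$-conjugate to } (X,Y)
\mbox{ whenever } pq'-p'q=1 ,
\label{sl2}
\end{equation}
since the two pairs have the same commutator.

\begin{proposition}
Let $O$ be a $d$-orbit, $l=|O|$ and $i\in O$. Then $\thq_*^lE_i=E_i$ and
$\si_*^lE_i=\eta_OE_i$.
\label{sign}
\end{proposition}
\begin{proof}
If $O=I$, then $K=G=SL(l,\bc)$ and $X^l=Y^l$ is central, so we are done.
Assume that $O\neq I$. Then $\be=\al_i|_\fs$ is nonzero. Let $U$ be the sum of
the root spaces whose roots restrict to $\be$ on $\fs$. It is $K$-stable.
Let $R\subset(\bq/\bz)^2$ consist of the $(a,b)$ such that $(e(a),e(b))$ is a
joint eigenvalue of $(\thq_*,\si_*)$ on $U$. By (\ref{sl2}), $R$ is stable
under $SL(2,\bz)$. This group is transitive on the elements of each given
order. So
\begin{equation}
\mbox{if $R$ has an element of order $N$, it has all elements of order $N$.}
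\label{order}
\end{equation}

From now on let $a=x_i^*$. We claim that the $e(a)$-eigenspace of $\thq_*$ in
$U$ is $\sum_{j\in O}\bc E_j$. Let $\gamma$ be a root whose root space lies in
it. Then for some integer $n$, the affine root $x\mapsto\gamma(h_x)+n$ agrees
with $x_i$ on $\ca^d$. This affine root equals $\sum n_jx_j$, where the
integers $n_j$ have a common sign. The functions $x_P$, for $P$ a $d$-orbit,
are linearly independent on $\ca^d$. So the sum of the $n_j$ is 1 over $O$ and
0 over every other orbit. Hence $\gamma=\al_j$ with $j\in O$, as claimed.

Write $\si_*^lE_i=c^*E_i$. Since $\si_*$ permutes these $l$ lines cyclically,
\begin{equation}
(a,b)\in R \;\Longleftrightarrow\; e(lb)=c^* .
\label{fiber}
\end{equation}
The elements $(a,b)$, $(a,b+a)$ and $(a,-b)$ have the same order. So
(\ref{order}) and (\ref{fiber}) give $la\in\bz$ and $c^*=\pm1$. The first
statement of the proposition follows. To find $c^*$, we use two criteria.

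(i) If $\thq_*^l$ is a scalar on $U$, then $c^*=1$. Indeed the scalar is 1, and
$Y$ is $K$-conjugate to $X$ by (\ref{sl2}).

(ii) If $\thq_*$ has an eigenvalue on $U$ whose order is divisible by $2l$,
then $c^*=-1$. Indeed $R$ has an element whose order $N$ is divisible by $2l$.
Then $(a,1/N)$ also has order $N$, so it lies in $R$, and $c^*=e(l/N)\neq1$.

Suppose that $l=k$. Since $Y^k\in T$ commutes with $X$, we have $z^k=1$.
By Lemma \ref{rankzero}, $X^k=Y^k$, so $c^*=1$. This settles all orbits in
type $A$. In the other types $k$ is prime, except when $L=D_n$ with $n$ odd
and $k=4$. So it remains to consider the fixed vertices, and the orbits of
size 2 in this exceptional case. We use the coordinates $\ep_j$ of
\cite{bou}, and write $h_j=\ep_j(h_x)$ for $x\in\ca^d$.

\sk

\noindent \underline{A fixed long vertex.}
Here $\al_i$ is fixed by $Y$, so it is orthogonal to the annihilator of $\fs$.
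Any other root restricting to $\be$ would be longer than $\al_i$. Hence
$U=\bc E_i$, and $c^*=1$ by (i).

\sk

\noindent \underline{A fixed short vertex.}
For $B_n$, we have $\al_i=\ep_n$ and $h_1=\frac12$ on $\ca^d$. So the root
$\ep_n+\ep_1$ occurs in $U$, and $\thq_*=-1$ on its root space. For $C_{2m}$, we
have $\al_i=\ep_m-\ep_{m+1}$ and $h_m+h_{m+1}=\frac12$ on $\ca^d$. So the same
holds for the root $2\ep_m$. In both cases $c^*=-1$ by (ii).

\sk

\noindent \underline{$D_n$ with $n=2m+1$ and $k=4$.}
The set $\ca^d$ is given by $h_1=\frac12$ and $h_j+h_{n+1-j}=\frac12$ for all
$j$. In particular $h_n=0$ and $h_{m+1}=\frac14$. The orbits of size 2 are
$\{\al_j,\al_{n-j}\}$ for $2\leq j\leq m$, where $\al_j=\ep_j-\ep_{j+1}$.
If $j<m$, the roots of $U$ arise from $\al_j$ by replacing $\ep_j$ with
$-\ep_{n+1-j}$, or $\ep_{j+1}$ with $-\ep_{n-j}$, or both. Each replacement
changes the eigenvalue of $\thq_*$ by a sign, so $c^*=1$ by (i). If $j=m$, the
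root $\ep_m-\ep_n$ occurs in $U$ with eigenvalue $e(a+\frac14)$. This has
order 4 because $2a\in\bz$, so $c^*=-1$ by (ii).

\sk

In every case $c^*=\eta_O$.
\end{proof}

\begin{proposition}
Let $\ty$ be in Class II and let $x,s\in\ca^d$. There is a pair $(\thq,\si)$
such that $(x,d,\Phi_\ty(s))$ represents $(\thq,\si)$ and
$(s,d^{-1},\Phi_{\ty'}(x))$ represents $(\si,\thq)$.
\label{two}
\end{proposition}
\begin{proof}
Let $\xi=h_x-h_{x^*}$ and $\zeta=h_s-h_{x^*}$, which lie in $\fs$. Put
\[ \thq=\thq_*e(\xi)=\thq_x \;,\quad \si=\si_*e(\zeta). \]
By Proposition \ref{sign}, $|O|x_O^*\in\bz$, and the weight of $\si$ on $O$ is
\[ \eta_O\,e(|O|(s_O-x^*_O))=\eta_O\,e(|O|s_O). \]
By (\ref{sl2}), some $g\in K$ satisfies $gYg^{-1}=X$ and $gXg^{-1}=Y^{-1}$.
It centralizes $\fs$, so it conjugates $(\si,\thq)$ to
$(\thq_s,\si_*^{-1}e(\xi))$. The second member induces $d^{-1}$, and its weight
on $O$ is $\eta_O^{-1}e(|O|(x_O-x_O^*))=\eta_O\,e(|O|x_O)$.
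\end{proof}

\section{Outer Automorphisms}

In this section, we construct the pairs for Classes I and III, and then prove
Theorems \ref{thm1} and \ref{thm2}.

\begin{proposition}
Let $\ty$ be in Class I or III, let $x\in\ca^d$ and let $s\in\ca^{d'}$.
There is a pair $(\thq,\si)$ such that $(x,d,\Phi_\ty(s))$ represents
$(\thq,\si)$ and $(s,d',\Phi_{\ty'}(x))$ represents $(\si,\thq)$.
\label{onethree}
\end{proposition}

We prove this one group of types at a time. The statement is symmetric in
$\ty$ and $\ty'$.

\sk

\noindent \underline{Classes I(a), I(b)}

Let $x$ be a $\Th$-invariant point on $\dy^1$, and let $s$ be a point on
$\dy^q$. Take $\thq=\thq_x=e(h)$ and $\si=\thq_s=\Th\,e(h')$, where
$h,h'\in H^\Th$. The automorphism $\Th$ permutes the simple root vectors. It
acts on the lowest root space by $-1$ for $A_{2n}$, and by $1$ otherwise
\cite[Ch.8]{kac}. So in the standard frame on $\dy^1$, $\si$ has weights
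$e(|O|s_O)$ for $O\neq\{0\}$, and $\ka$ is this sign. In the standard frame on
$\dy^q$, $\thq$ is diagonal, with weights $e(x_O)$ for $O\neq0$ and with $\ka=1$.

\sk

\noindent \underline{Class I(c)}

For the upper sign, take $(\thq_x,\thq_s)$ in a single frame. For the lower
sign, $L=D_4$ and we take $(\thq_x,\thq_s^{-1})$. Let $\omega$ be the product
of the Chevalley involution and a diagram automorphism of order 2. It acts as
$-1$ on $H_0$ and conjugates $\Th$ to $\Th^{-1}$, so it inverts every
$\thq_x$. Hence it conjugates $(\thq_s^{-1},\thq_x)$ to $(\thq_s,\thq_x^{-1})$,
as required.

\sk

\noindent \underline{Rows 1--3}

Let $V$ have the basis $v_+,v_-,u_j,\bar u_j$, $1\leq j\leq\ell$. Give it the
symmetric form whose nonzero pairings are $(v_\pm,v_\pm)=(u_j,\bar u_j)=1$.
Identify $\mathfrak{gl}(V)$ with $V\otimes V$ by $(u\otimes v)y=(v,y)u$, and let
$L=\mathfrak{sl}(V)$. Then $\tau(u\otimes v)=-v\otimes u$ is an outer
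involution. Let $g(a)$ fix $v_\pm$, and multiply $u_j$ by $e(a_j)$ and
$\bar u_j$ by $e(-a_j)$. Let $J$ be the reflection in $v_-$. The automorphisms
\[ \iota(a)=\Ad(Jg(a)) \;,\quad \tau_+(a)=\tau\,\Ad\,g(a) \;,\quad
\tau_-(a)=\tau\,\Ad(Jg(a)) \]
commute with one another, for all values of the parameters.

The cyclic order $v_+,u_1,\dots,u_\ell,v_-,\bar u_\ell,\dots,\bar u_1$ gives a
frame on $A_{2\ell+1}^{(1)}$. It consists of
\[ u_1\otimes v_+ \;,\quad u_{j+1}\otimes\bar u_j \;\;(0<j<\ell) \;,\quad
v_-\otimes\bar u_\ell , \]
and their images under $\tau$. The eigenvalues of $\iota(a)$ on these are
$e(a_1)$, $e(a_{j+1}-a_j)$ and $e(\frac12-a_\ell)$. Also
$\tau_+(b)^2=\Ad\,g(2b)$. So $(\iota(a),\tau_+(b))$ has the diagram
$(x(a),d,c(b))$ of row 1.

Let $y_\pm=v_+\pm\ii\,v_-$. By Theorem \ref{kac}(d), a frame on
$A_{2\ell+1}^{(2)}$ is
\[ u_1\we y_+ \;,\quad u_1\we y_- \;,\quad
u_{j+1}\we\bar u_j \;\;(0<j<\ell) \;,\quad \bar u_\ell\otimes\bar u_\ell . \]
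Here $\tau=-1$ on the last vector and $\tau=1$ on the others. The map $J$
interchanges the first two vectors and fixes the others. So
$(\tau_+(a),\iota(b))$ has the diagram of row 2, and $(\tau_+(a),\tau_-(b))$
has that of row 3.

This proves the proposition for rows 1 and 2. For row 3, let $Q$ multiply
$v_-$ by $\ii$ and fix the other basis vectors. Then $Q$ is symmetric and
$Q^2=J$, so conjugation by $\Ad\,Q$ interchanges $\tau_+(a)$ and $\tau_-(a)$.
Thus $(\tau_-(b),\tau_+(a))$ is conjugate to $(\tau_+(b),\tau_-(a))$, as
required.

\sk

\noindent \underline{Rows 4--9}

Here $L=\so(V)=\we^2V$ and $\dim V=2n$. We first recall two frames.
Suppose that $y_k,\bar y_k$ $(1\leq k\leq n)$ are dual bases of complementary
isotropic subspaces. Then
\begin{equation}
y_2\we y_1 \;,\quad y_{k+1}\we\bar y_k \;\;(1\leq k<n) \;,\quad
\bar y_n\we\bar y_{n-1}
\label{fr1}
\end{equation}
is a frame on $D_n^{(1)}$. Suppose instead that we have such vectors for
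$1\leq k\leq n-1$, and that $p,q$ is an orthonormal basis of their orthogonal
complement. By Theorem \ref{kac}(d) for the reflection in $q$,
\begin{equation}
y_1\we p \;,\quad y_{k+1}\we\bar y_k \;\;(1\leq k<n-1) \;,\quad
q\we\bar y_{n-1}
\label{fr2}
\end{equation}
is a frame on $D_n^{(2)}$.

We take $(\thq,\si)=(\Ad A,\Ad B)$, where $A,B\in O(V)$ anticommute. The space
$V$ is an orthogonal sum $V_0\oplus W_1\oplus\dots\oplus W_\ell$. Each $W_j$ has
a basis of isotropic vectors $u_j,u_j'$ and their duals $\bar u_j,\bar u_j'$, with
\[ Au_j=e(a_j)u_j \;,\quad Au_j'=-e(a_j)u_j' \;,\quad
Bu_j=e(b_j)u_j' \;,\quad Bu_j'=e(b_j)u_j . \]
The same formulas hold for $\bar u_j,\bar u'_j$, with $-a_j,-b_j$ in place of
$a_j,b_j$. The summand $V_0$ is built from three planes:
\[
\begin{array}{lll}
P_1: & p,q \mbox{ orthonormal}, & Ap=p,\; Aq=-q,\; Bp=q,\; Bq=p;\\
P_2: & p,q \mbox{ orthonormal}, & Ap=p,\; Aq=-q,\; Bp=q,\; Bq=-p;\\
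P_3: & w,\bar w \mbox{ isotropic, dual}, &
Aw=\ii\,w,\; A\bar w=-\ii\,\bar w,\; Bw=\bar w,\; B\bar w=w .
\end{array}
\]
We choose it as follows.
\begin{equation}
\begin{tabular}{|c|c|c|c|c|c|c|} \hline
row & 4 & 5 & 6 & 7 & 8 & 9 \\ \hline
$V_0$ & $P_3$ & $P_2$ & $P_1$ & $P_1\oplus P_2$ & $P_1\oplus P_3$
& $P_2\oplus P_3$ \\ \hline
\end{tabular}
\label{planes}
\end{equation}

Interchange $A$ and $B$, and pass to an eigenbasis of $B$. In $W_j$ this basis
consists of $(u_j\pm u_j')/\sqrt2$ and its duals, and we recover the same
formulas with $a_j$ and $b_j$ interchanged. Likewise $P_1$ keeps its form,
while $P_2$ and $P_3$ are interchanged. By (\ref{planes}), the pair
$(\si,\thq)$ is therefore the pair attached to the dual row, with $a$ and $b$
interchanged. So it suffices to show that $(\thq,\si)$ has the diagram
$(x(a),d,c(b))$.

Let the $y_k$ run through
\[ u_1,\dots,u_\ell,\,w,\,\bar u_\ell',\dots,\bar u_1' , \]
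where $w$ is omitted if $P_3$ is absent. In row 7, we also put
$(p_1+\ii\,p_2)/\sqrt2$ at the beginning and $(q_1+\ii\,q_2)/\sqrt2$ at the end,
where $p_i,q_i$ is the basis of $P_i$. Use the frame (\ref{fr1}) in rows 4 and
7, and (\ref{fr2}) in the other rows. Its vectors are listed below. Each line
is one orbit of $B$, and shows the eigenvalue of $A$ and the weight of $B$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|c|c|} \hline
\mbox{orbit} & \mbox{vectors} & A & B^{|O|} \\ \hline
O_j,\; 0<j<\ell & u_{j+1}\we\bar u_j,\;\; \bar u_j'\we u_{j+1}'
& e(a_{j+1}-a_j) & e(2b_{j+1}-2b_j)\\
O_\ell,\mbox{ rows }5,6,7 & \bar u_\ell'\we\bar u_\ell
& e(\frac12-2a_\ell) & -e(-2b_\ell)\\
O_\ell,\mbox{ rows }4,8,9 & w\we\bar u_\ell,\;\; \bar u_\ell'\we\bar w
& e(\frac14-a_\ell) & e(-2b_\ell)\\
O_0,\mbox{ row }4 & u_2\we u_1,\;\; u_1'\we u_2'
& e(a_1+a_2) & e(2b_1+2b_2)\\
O_0,\mbox{ rows }6,8 & u_1\we p,\;\; q\we u_1' & e(a_1) & e(2b_1)\\
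O_0,\mbox{ rows }5,9 & u_1\we p,\;\; q\we u_1' & e(a_1) & -e(2b_1)\\
O_0,\mbox{ row }7 & u_1\we(p_1\pm\ii\,p_2), & e(a_1) & e(4b_1)\\
& (q_1\pm\ii\,q_2)\we u_1' & & \\ \hline
\end{array}
\]
In row 7, for instance, $B$ permutes $p_1+\ii\,p_2$, $q_1+\ii\,q_2$,
$p_1-\ii\,p_2$, $q_1-\ii\,q_2$ cyclically. These entries agree with
(\ref{chain}) and Table 1. This proves Proposition \ref{onethree}. \qed

\sk

\noindent {\it Proof of Theorem \ref{thm2}:}

Propositions \ref{two} and \ref{onethree} provide one pair for which both sides
hold. By Lemma \ref{uniq}(b), any pair which satisfies either side is conjugate
to that pair, and hence satisfies the other side. \qed

\sk

\noindent {\it Proof of Theorem \ref{thm1}:}

Let $\ty$ be admissible. The weights $\Phi_\ty(s)$ have invariant $\ka$. This
is clear in Class I. In Class II it holds because $m_O=2$ whenever
$\eta_O=-1$, and in Class III it follows by multiplying out the entries of
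Table 1. Let $O_0$ be the orbit of the vertex 0 in Classes I and II, and the
orbit so named in Class III. In all cases $m_{O_0}=1$. The formulas show that
$s$ can be chosen to give any prescribed weights on the orbits other than
$O_0$. The weight on $O_0$ is then forced by $\ka$. So every $c$ of type $\ty$
equals $\Phi_\ty(s)$ for some $s$.

Take any such $s$, and any $x\in\ca^d$. By Propositions \ref{two} and
\ref{onethree}, $(d,c)$ represents an automorphism which equals $\thq_s$ in
another frame. It is unique up to conjugation by Lemma \ref{uniq}(b). Finally,
each $(\dy^r,d)$ has an admissible type, and we have just realized it. So by
Lemma \ref{uniq}(a), a type which is not admissible cannot be realized. \qed

\section{Equivalent Diagrams}

In this section, we describe the changes of frame and prove Theorem
\ref{thm3}. The moves below extend the operations $F_\al$ on circlings
\cite{chu}\cite{ch}.

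Let $(x,d,c)$ be a double diagram, and let $O\neq I$ be an orbit. The
subdiagram $O$ is of finite type and has a transitive symmetry. So it is a
union of copies of $A_1$, or of copies of $A_2$. Let $\nu=1$ or $\nu=2$
accordingly. The move $F_O$ keeps $d$, and changes $x$ and $c$ by
\begin{equation}
x_j\mapsto x_j-\nu\,x_O\sum_{i\in O}\al_j(\al_i^\vee) \;,\quad
c_P\mapsto c_P\,c_O^{-\nu\sum_{j\in P}\al_j(\al_i^\vee)} ,
\label{move}
\end{equation}
where in the second formula $i$ is any vertex of $O$.

\begin{proposition}
The move $F_O$ does not change the pair represented by a double diagram.
If we repeatedly apply moves $F_O$ with $x_O<0$, we reach $x\geq0$ in finitely
many steps.
\label{moves}
\end{proposition}
\begin{proof}
Let the diagram represent $(\thq,\si)$. Let $L_O$ be the semisimple subalgebra
generated by the spaces $L(\al_i,x_i)$ and $L(-\al_i,-x_i)$ for $i\in O$. Let
$w$ be the longest element of its Weyl group. Since $O\neq I$, the $\al_i$ with
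$i\in O$ do not vanish on $H_0^\si$. So there are $\xi,\zeta\in H_0^\si$ with
$\al_i(\xi)=x_O$ and $e(|O|\al_i(\zeta))=c_O$. Write $\thq=\thq_1e(\xi)$ and
$\si=\si_1e(\zeta)$. Then $\thq_1$ is trivial on $L_O$, and after rescaling,
$\si_1$ permutes the $E_i$ for $i\in O$. Hence both commute with the Tits
representative $g\in\exp(\ad\,L_O)$ of $w$ built from these vectors.

The diagram of $(\thq,\si)$ in the frame $\{gE_j\}$ is therefore the diagram of
\[ (g^{-1}\thq g,\,g^{-1}\si g)=(\thq_1e(w\xi),\,\si_1e(w\zeta)) \]
in the frame $\{E_j\}$. For $h\in H_0^\si$, we have
$wh=h-\nu\,\al_i(h)\sum_{i'\in O}\al_{i'}^\vee$. This gives (\ref{move}), in view
of $|P|\sum_{i\in O}\al_j(\al_i^\vee)=|O|\sum_{j\in P}\al_j(\al_i^\vee)$.

Only finitely many positive real roots $(\be,t)$ have $t<0$. The move replaces
the positive roots spanned by $O$ with their negatives, and keeps the other
positive roots. If $x_O<0$, this lowers the number of those with $t<0$. If $d$
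is transitive, then $x>0$ and no move is needed.
\end{proof}

\noindent {\it Proof of Theorem \ref{thm3}:}

The first statement is Proposition \ref{exist}. Symmetries and moves preserve
the pair, by Lemma \ref{adapt} and Proposition \ref{moves}. Conversely, suppose
that two diagrams with $x\geq0$ represent the same pair $(\thq,\si)$. Their
frames give $\si$-stable Cartan subalgebras $H_1,H_2$ of $L^\thq$, with
$\si$-stable positive systems $\Delta_1^+,\Delta_2^+$.

The sum of the positive coroots lies in $H_k^\si$. So the centralizer of
$H_k^\si$ in $L^\thq$ is $H_k$, and $H_k^\si$ is a Cartan subalgebra of the
reductive algebra $L^\thq\cap L^\si$. Moving a frame by
$\exp(\ad(L^\thq\cap L^\si))$ does not change its diagram. So we may assume that
$H_1^\si=H_2^\si$, and then $H_1=H_2$.

If $\Delta_1^+\neq\Delta_2^+$, some simple root of $\Delta_1^+$ is negative for
$\Delta_2^+$. By $\si$-stability, so is its whole orbit $O$. We have $x_O=0$, and
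applying $F_O$ to the first frame lowers $|\Delta_1^+\setminus\Delta_2^+|$.
After finitely many such moves, $\Delta_1^+=\Delta_2^+$. By Lemma \ref{adapt},
the two diagrams then differ by a symmetry. \qed

\begin{remark}
If $(x,d,c)$ represents $(\thq,\si)$, then $(\thq,\si\thq^{\pm1})$ is represented
by the same $x$ and $d$, with weights $c_O\,e(\pm|O|x_O)$. These substitutions
and the interchange of $\thq$ and $\si$ generate $GL(2,\bz)$. So Theorem
\ref{thm2} computes the action of $GL(2,\bz)$ on commuting pairs. In particular
it gives Kac coordinates for every $\thq^p\si^q$ with $p,q$ coprime.
\end{remark}

\section{Real Forms and Symmetric Pairs}

In this section, we prove Corollary \ref{real} and illustrate the theorems.

\sk

\noindent {\it Proof of Corollary \ref{real}:}

Extend $\thq$ and $\si$ to $L$. By Theorem \ref{thm2} and Proposition
\ref{moves}, $(s,d',c')$ represents $(\si,\thq)$ in some frame $\{E_j'\}$, with
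Cartan subalgebra $H_0'$ and weights $\al_j'$. The algebra $\fg^\si$ is a real
form of $L^\si$, with Cartan involution $\thq$. By Theorem \ref{kac}(c), the
$E_j'$ with $s_j=0$ are simple root vectors of $[L^\si,L^\si]$. The involution
$\thq$ permutes their lines by $d'$, and acts on a fixed line by $c_j'$. These
data form the Vogan diagram of the real form \cite[VI-8]{kn}, which proves (a).

The center of $L^\si$ consists of the $h\in H_0'$ with $\al_j'(h)=0$ whenever
$s_j=0$. The remaining values $t_j=\al_j'(h)$ identify it with the hyperplane
$\sum m_jt_j=0$ in the space of functions on $\{j \;;\; s_j>0\}$. On this space
$\thq$ acts by the permutation $d'$. So its eigenvalues $1$ and $-1$ on the
center have multiplicities $u-1$ and $v$. This proves (b). \qed

\sk

For an involution $\si$, the center of $\fg^\si$ is therefore nonzero and split
exactly when $s$ has two nonzero entries and $d'$ interchanges them. This is a
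single criterion, valid for both $r=1$ and $r=2$, for the symplectic
non-pseudo-Hermitian pairs of \cite[Thm.1.3]{c22}.

\sk

\noindent \underline{Involutions}

The entries of \cite[Fig.1]{c22} are instances of Class II and of rows 1 and 4.
For example, consider the flip of $C_{2m}^{(1)}$. If the middle vertex is
circled, then (\ref{inner}) is solved by $s=\frac12$ at the two endpoints and
$s=0$ elsewhere, so $L^\si=A_{2m-1}+\bc$. If it is not circled, then $s=\frac12$
at the middle vertex, so $L^\si=C_m+C_m$. In rows 1 and 4 with $b=0$, we get
$s_\ell=\frac12$, so $L^\si$ is $\so(2\ell+2,\bc)$ and $\so(2\ell+1,\bc)^2$
respectively.

Next consider the flip of $E_7^{(1)}$, and let $j$ be the fixed vertex of mark
2. Take $x_j=\frac12$, so that $\fg=\mathfrak{e}_{7(7)}$. The dual diagram has
weight $-1$ at $j$, and weight 1 elsewhere. If $\si$ has no circled vertex, then
$s=\frac12$ at the two vertices of mark 1, and Corollary \ref{real} gives
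$\fg^\si=\mathfrak{e}_{6(6)}+\br$. If only $j$ is circled, then $s_j=\frac12$ and
$\fg^\si=\mathfrak{su}^*(8)$.

\sk

\noindent \underline{Higher orders}

Let $d$ be a rotation of $E_6^{(1)}$, with weight 1 on both orbits of size 3.
If the central vertex has weight 1, then $s=\frac13$ at the three endpoints, and
$L^\si=D_4+\bc^2$. If it has weight $e(\frac13)$, then $s=\frac13$ at the center,
and $L^\si=A_2+A_2+A_2$.

Finally take row 7 with $a=b=0$. Then $\fg=\so(2\ell+2,2\ell+2)$, and $\si$ has
order 4. The dual diagram is in row 8. It has $s=\frac14$ on the middle pair,
$s=0$ elsewhere, and all weights equal to 1. Hence
$\fg^\si=\so(2\ell+1,\bc)+\br$, with split center.

\end{document}
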